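\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\doap}{{\sc doap}}
\newcommand{\Dopt}{D_{\mathrm{opt}}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Tight Bicriteria Bounds for Diameter-Optimally Augmenting Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how to add $k$ edges to an arbitrary $n$-vertex graph embedded in a metric space so that its diameter becomes as small as possible. The best approximation ratio known in polynomial time is $4$. We show that (i) with $O(k)$ edges one can get within a factor $11/3$ of the best diameter achievable with $k$ edges, and (ii) with $k(\log^* n)^{O(1)}+O(\log^5 n)$ edges one can get within a factor $7/2+\eps$. The second ratio is optimal: under the Exponential Time Hypothesis, no polynomial-time algorithm achieves $7/2-\eps$, even if it may exceed the budget by an iterated logarithm of $n$.
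\end{abstract}

\section{Introduction}

Let $(V,|\cdot|)$ be a metric space on $n\ge2$ points with rational distances, and let $G=(V,E)$ be a graph in which each edge $uv$ has length $|uv|$. We call $G$ a \emph{metric graph} and write $\delta(u,v)$ for the shortest-path distance in $G$. The \emph{Diameter-Optimal $k$-Augmentation Problem}, \doap$(k)$, asks for a set $F$ of at most $k$ new edges, called \emph{shortcuts}, that minimizes the diameter of $G+F=(V,E\cup F)$. Shortcuts also take their lengths from the metric. We denote the optimal diameter by $\Dopt$, and assume that it is finite and that $1\le k\le n^2$.

Gro{\ss}e et al.~\cite{ggkss} gave fast algorithms for the case in which $k=1$ and $G$ is a path or a tree. Here both $G$ and $k$ are arbitrary. The standard algorithm for this case covers $G$ by $k+1$ clusters of radius $\Dopt$ and joins their centers by a star. A path through the star crosses two clusters and uses two shortcuts, so the ratio is~$4$. We are not aware of any better polynomial-time ratio, even when $O(k)$ shortcuts are allowed.

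We determine the best possible ratio when the budget may be exceeded by an almost constant factor. Throughout, $\Dopt$ refers to the original budget $k$. Logarithms are binary, $\log^{(\tau)}$ is the $\tau$-fold iterated logarithm, and $\log^* x$ is the least $\tau\ge0$ with $\log^{(\tau)}x\le1$. We prove the following.
\begin{enumerate}
\item In polynomial time, we can find at most $41k$ shortcuts that give diameter at most $\frac{11}{3}\Dopt$.
\item For every fixed $0<\eps<1$, in expected polynomial time, we can find $O(k(\log^* n)^{I}+\log^5 n)$ shortcuts that give diameter at most $(\frac72+\eps)\Dopt$. Here $I=1+\lceil\log(1/\eps)\rceil$.
\item There is a constant $\tau$ such that, under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm guarantees diameter $(\frac72-\eps)\Dopt$ with $k\log^{(\tau)}n$ shortcuts. This holds even when $k\ge n^{1/3}$, so it applies to the budget in the second result.
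\end{enumerate}
We do not improve the ratio $4$ for algorithms that may add only $k$ shortcuts.

Our algorithms replace the single hub of the star by a \emph{sequence} of hubs. A cluster is joined to the hubs in order until it meets one that is unusually close to it. Of any two clusters, the one that stops first is close to a hub that both of them reach, which shortens the path between them. The main point is to bound the number of edges. We show that a cluster has to wait long, on average, only if a fractional solution places many shortcut endpoints near it, and we charge its edges to these endpoints.

\subsection{Related Work}

For a single shortcut, the running times of~\cite{ggkss} were improved to $O(n\log n)$ by Wang~\cite{wang} for paths and by Bil\`o~\cite{bilo} for trees. Bil\`o et al.~\cite{bglp} studied trees with $k>1$ shortcuts. They proved the ratio $4$ for the star algorithm under metric lengths, by an argument that applies to every metric graph.

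\paragraph{The general problem:}
The star algorithm is due to Li et al.~\cite{lms}, who considered unit lengths. When all shortcuts have the same length $\omega$, the ratio $2+2\omega/\Dopt$ is achievable, and $2k-1$ shortcuts give the ratio $2$~\cite{bgp}; see also~\cite{dz}. The hardness results of~\cite{bgp} rule out ratios below $5/3$ for unit lengths and below $2$ for uniform shortcut lengths. For arbitrary lengths, Frati et al.~\cite{fggm} obtained the ratio $4$ in time exponential in $k$, and the ratio $3$ in polynomial time with $k(k+1)^2$ shortcuts. With $O(k\log n)$ shortcuts, the ratio $2$ is easy in a metric graph: as in Dodis and Khanna~\cite{dk}, one treats the choice of shortcuts at a fixed vertex as a set cover problem. Our results concern much smaller budgets.

\paragraph{Metric graphs:}
Gudmundsson et al.~\cite{gsy} gave a $3$-approximation for minimizing the radius with $k$ shortcuts. For the dilation, an approximation algorithm was given by Gudmundsson and Wong~\cite{gw} and a bicriteria algorithm by Buchin et al.~\cite{bbgw}.

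\paragraph{Techniques:}
We cluster around a fractional solution in the manner of Lin and Vitter~\cite{lv}, and ordering the hubs is a form of min-sum set cover~\cite{flt}. The lower bound uses two known constructions. One is the layered set cover of Chuzhoy et al.~\cite{cghkkkn}, which builds on Dinur et al.~\cite{dgkr}. The other is the code-based set system of Karthik et al.~\cite{klm}, which uses the partition systems of Feige~\cite{feige}. We include proofs of the versions that we need.

\section{Augmenting a Graph with $O(k)$ Edges}\label{sec:linear}

This section is devoted to the following result.

\begin{theorem}\label{thm:linear}
Given a metric graph $G$ and an integer $k$, we can compute in polynomial time a set $F$ of at most $41k$ shortcuts such that $G+F$ has diameter at most $\frac{11}{3}\Dopt$.
\end{theorem}

We first solve a linear program that places the endpoints of the shortcuts fractionally. We then use its solution to choose clusters and hubs.

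Let $B(u,r)=\{p\in V:\delta(u,p)\le r\}$. For a number $D>0$ and vertices $u,v$, let
\[
W(u,v)=\{p\in B(u,D/2) : \delta(u,p)+|pv|\le D\}.
\]
For a weight function $y:V\to\mathbb{R}_{\ge0}$, we write $y(S)=\sum_{p\in S}y(p)$. We call $D$ \emph{admissible} if $|uv|\le D$ for all $u,v$, and there is a weight function with $y(V)\le2k$ and
\begin{equation}\label{eq:lp}
y(W(u,v))+y(W(v,u))\ge1\qquad\text{whenever }\delta(u,v)>D.
\end{equation}

\begin{lemma}\label{lem:lp}
In polynomial time, we can compute an admissible number $D\le\Dopt$ and a corresponding weight function $y$.
\end{lemma}
\begin{proof}
We first show that $\Dopt$ is admissible. By the triangle inequality, $|uv|\le\Dopt$ for all $u,v$. Let $F$ be optimal and let $y$ be the indicator function of the set of its endpoints. If $\delta(u,v)>\Dopt$, then a shortest path from $u$ to $v$ in $G+F$ uses a shortcut. Let $p$ be the start of its first shortcut and $q$ the end of its last one. Then each of
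\[
\delta(u,p)+|pv|,\qquad \delta(v,q)+|qu|,\qquad \delta(u,p)+\delta(v,q)
\]
is at most $\Dopt$. Hence $p\in W(u,v)$ or $q\in W(v,u)$.

The conditions for admissibility depend only on which of the numbers $2\delta(u,p)$ and $\delta(u,p)+|pv|$, for $u,p,v\in V$, are at most $D$. So the largest of these numbers that does not exceed $\Dopt$ is admissible. We test all finite ones by linear programming and take the smallest admissible one.
\qed
\end{proof}

In this section and the next, we scale the metric so that $D=2$. Thus every shortcut has length at most $2$. To \emph{join} two vertices means to add the shortcut between them, unless they are equal or already adjacent. We write
\[
m(u)=y(B(u,1)).
\]
By~\eqref{eq:lp}, we have $m(u)+m(v)\ge1$ whenever $\delta(u,v)>2$.

\paragraph{Choosing the clusters:}
Call $u$ \emph{shallow} if $y(B(u,2/3))\ge1/4$, and \emph{deep} otherwise. Let $X$ be a maximal set of shallow vertices with pairwise $\delta$-distances greater than $4/3$. The balls $B(x,2/3)$, $x\in X$, are disjoint, so $|X|\le8k$. Let $N$ be a maximal set of deep vertices with pairwise $\delta$-distances greater than $2$. The balls $B(x,1)$, $x\in N$, are disjoint, so $\sum_{x\in N}m(x)\le2k$. All vertices $x\in N$ but at most one have $m(x)\ge1/2$.

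The next lemma says that clusters of small weight have a good common hub.

\begin{lemma}\label{lem:hub}
Let $\mu\ge1/4$, and let $A\subseteq N$ be such that $m(x)\le\mu$ for all $x\in A$. There is a vertex $z$ such that $|xz|\le4/3$ for at least $|A|/(4\mu)$ vertices $x\in A$.
\end{lemma}
\begin{proof}
This is clear if $|A|\le1$. Otherwise, for distinct $x,x'\in A$, let $W'(x,x')=W(x,x')\setminus B(x,2/3)$. Since $x$ and $x'$ are deep, \eqref{eq:lp} gives
\[
y(W'(x,x'))+y(W'(x',x))\ge1/2.
\]
Summing over all pairs, we find an $x\in A$ with $\sum_{x'\ne x}y(W'(x,x'))\ge(|A|-1)/4$. The sets in this sum lie in $B(x,1)$, which has weight at most $\mu$. So some $z\in B(x,1)$ belongs to at least $(|A|-1)/(4\mu)$ of them. If $z\in W'(x,x')$, then $|zx'|\le2-\delta(x,z)<4/3$. Since also $|zx|\le1$, the number of vertices of $A$ within $4/3$ of $z$ is at least $1+(|A|-1)/(4\mu)\ge|A|/(4\mu)$.
\qed
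\end{proof}

\paragraph{Choosing the hubs:}
We choose one hub per round. Each $x\in N$ is joined to every hub until it \emph{retires}. It starts to influence the choice of hubs in round
\[
t_x=\max\{1,\lfloor8m(x)\rfloor\}.
\]
The details are in Algorithm~\ref{alg:hubs}.

\begin{algorithm}
\caption{Choosing the hubs and the shortcuts}\label{alg:hubs}
$t\leftarrow0$\;
\Repeat{\textnormal{all vertices of $N$ have retired}}{
  $t\leftarrow t+1$\;
  $A_t\leftarrow\{x\in N: t_x\le t\text{ and $x$ has not retired}\}$\;
  choose $z_t\in V$ to maximize the number of $x\in A_t$ with $|xz_t|\le4/3$\;
  join $z_t$ to every vertex of $N$ that has not retired\;
  retire every $x\in A_t$ with $|xz_t|\le4/3$\;
}
join $z_1$ to every vertex of $X$\;
\end{algorithm}

We first count the shortcuts. Let $a_t=|A_t|$, and let $n_t$ be the number of $x\in N$ with $t_x=t$. Every $x\in A_t$ has $m(x)<(t+1)/8$. By Lemma~\ref{lem:hub}, at least $2a_t/(t+1)$ vertices retire in round $t$. In particular, there are at most $16k+n$ rounds, and
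\[
(t+1)a_{t+1}\le t\,a_t-a_t+(t+1)n_{t+1}.
\]
Summing over $t$ and using $a_1=n_1$, we get
\[
\sum_t a_t\le\sum_t t\,n_t=\sum_{x\in N}t_x\le16k+1.
\]
The loop adds at most $\sum_{x\in N}(t_x-1)+\sum_ta_t\le32k+1$ shortcuts. Together with those at $X$, there are at most $41k$.

It remains to bound the diameter. In the augmented graph, every shallow vertex is within $4/3+2$ of $z_1$, and every vertex is within $4$ of $z_1$. So a pair containing a shallow vertex is at distance at most $22/3$. Let $u$ and $u'$ be deep, and take $x,x'\in N$ with $\delta(u,x)\le2$ and $\delta(u',x')\le2$. Suppose that $x$ retires in round $t$ and $x'$ does not retire earlier. Both are joined to $z_t$, so the distance between $u$ and $u'$ is at most
\[
\delta(u,x)+|xz_t|+|z_tx'|+\delta(x',u')\le2+\frac43+2+2=\frac{22}{3}.
\]
As $\Dopt\ge2$, this proves Theorem~\ref{thm:linear}.

\section{A $(7/2+\eps)$-Approximation Algorithm}\label{sec:tight}

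The algorithm of Section~\ref{sec:linear} uses two cluster radii. We now use several, with the aim of bringing each vertex within about $3$ of some hub and within $4$ of all earlier hubs. The difficulty is that small clusters may carry too little weight to pay for the wait. We therefore put a vertex in two clusters. A small one takes it to its own hub, and a large one takes it to the earlier hubs.

Fix $0<\eps<1$ and let $I=1+\lceil\log(1/\eps)\rceil$. Let $r_i=1-2^{-i}$ for $0\le i<I$, and let $r_I=1$. Then
\begin{equation}\label{eq:radii}
2r_i+(2-r_{i-1})\le3+\eps\qquad(1\le i\le I).
\end{equation}
We say that $z$ \emph{$i$-serves} $u$ if $|zu|\le2-r_{i-1}$. For $1\le i\le I$, let $m_i(u)=y(B(u,r_i))$, where $y$ comes from Lemma~\ref{lem:lp}. Note that $m_I(u)=m(u)$.

Call $u$ \emph{light} if $m(u)<1/4$. By~\eqref{eq:lp}, any two light vertices are at $\delta$-distance at most $2$. For a vertex $u$ that is not light,
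\begin{enumerate}
\item let $j(u)=\lceil\log(4m(u))\rceil$ be its \emph{rank}, so that $4m(u)\le2^{j(u)}<8m(u)$;
\item let $f(u)$ be the least $i\ge1$ with $m_i(u)\ge1/4$;
\item for $f(u)\le i\le I$, let $\rho_i(u)=m(u)/m_i(u)$, which lies in $[1,8k]$.
\end{enumerate}
Two such vertices are in the same \emph{class} if they agree in $j$, in $f$, and in $\log^*\rho_i$ for all $i\ge f$. There are $O(\log n)$ ranks, and the number of classes of each rank is at most
\[
\Lambda=I\,(1+\log^*(8k))^I.
\]
For a class $\Gamma$ and $i\ge f$, let $\mu_i=\mu_i(\Gamma)=\max_{v\in\Gamma}m_i(v)$. If $\rho,\rho'\ge1$ and $\log^*\rho=\log^*\rho'$, then $\rho'\ge\log\rho$. Hence, if $v$ attains the maximum, every $u\in\Gamma$ satisfies
\begin{equation}\label{eq:ratio}
\frac{2^{j(u)}}{\mu_i}\ge4\rho_i(v)\ge4\max\{1,\log\rho_i(u)\}.
\end{equation}

The following lemma takes the place of Lemma~\ref{lem:hub}. Let $C=4(I+1)^2$.

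\begin{lemma}\label{lem:game}
For every class $\Gamma$, we can compute in polynomial time a probability distribution $\lambda_\Gamma$ on $V$ such that each $u\in\Gamma$ satisfies one of the following:
\begin{enumerate}
\item[\textbf{a)}] $\lambda_\Gamma(B(u,2))\ge1/C$;
\item[\textbf{b)}] for some $i\ge f(u)$, a point drawn from $\lambda_\Gamma$ $i$-serves $u$ with probability at least $1/(C\mu_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the common value of $f(u)$ on $\Gamma$. Consider the zero-sum game in which the maximizer picks $z\in V$, the minimizer picks $u\in\Gamma$, and the payoff is
\[
[\delta(z,u)\le2]+\sum_{i=f}^{I}\mu_i\,[z\text{ $i$-serves }u].
\]
Here $[\cdot]$ is $1$ if the statement holds and $0$ otherwise. The payoff has at most $I+1$ terms, so it suffices to prove that the value of the game is at least $1/(4(I+1))$. We can then take $\lambda_\Gamma$ to be an optimal strategy of the maximizer, found by linear programming.

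Let $\pi$ be any distribution on $\Gamma$, and draw $u$ and $v$ independently from $\pi$. Define
\[
\beta_0=\max_z\Pr[\delta(z,u)\le2],\qquad
\beta_i=\mu_i\max_z\Pr[z\text{ $i$-serves }u]\quad(f\le i\le I).
\]
By the minimax theorem, it is enough to show that these numbers sum to at least $1/4$. Let $\theta=\Pr[\delta(u,v)\le2]$. Clearly $\beta_0\ge\theta$.

Let $W_i(v,u)$ consist of the points $p\in W(v,u)$ for which $i$ is the least positive index with $\delta(v,p)\le r_i$. Such a point has $\delta(v,p)\ge r_{i-1}$, so it $i$-serves $u$. Therefore, for $i\ge f$,
\[
\Ex\,y(W_i(v,u))\le\Ex_v\sum_{p\in B(v,r_i)}y(p)\Pr_u[p\text{ $i$-serves }u]\le\beta_i.
\]
By the definition of $f$, the sets $W_i(v,u)$ with $i<f$ have total weight less than $1/4$, and the same holds for the sets $W_i(u,v)$. So, if $\delta(u,v)>2$, then \eqref{eq:lp} gives
\[
\sum_{i\ge f}\bigl(y(W_i(v,u))+y(W_i(u,v))\bigr)\ge1/2.
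\]
Taking expectations and using symmetry, we obtain $\sum_{i\ge f}\beta_i\ge(1-\theta)/4$. Adding $\beta_0\ge\theta$ completes the proof.
\qed
\end{proof}

Light vertices, and vertices that satisfy a), get \emph{type} $0$. The type of any other vertex is an index $i$ for which it satisfies b).

\subsubsection{Algorithm}
We first choose three kinds of cluster centers.
\begin{enumerate}
\item Compute a set $Q$ such that every vertex of type $0$ is within $\delta$-distance $2$ of $Q$. One point suffices for the light vertices. By a), the greedy algorithm needs at most $1+C\ln n$ points per class. Hence $q=|Q|=O(C\Lambda\log^2n)$.
\item Scan the vertices of positive type in order of \emph{non-increasing} rank, and keep a vertex if its $\delta$-distance to every vertex kept so far exceeds $2$. Call the resulting set $N$. Every vertex $u$ of positive type has a center $x(u)\in N$ with $\delta(u,x(u))\le2$ and $j(x(u))\ge j(u)$.
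\item For each $i\ge1$, scan the vertices of type $i$ in order of \emph{non-decreasing} rank, and keep a vertex if its $\delta$-distance to every vertex kept so far exceeds $2r_i$. Call the resulting set $N_i$. Every vertex $u$ of type $i$ has a center $w(u)\in N_i$ with $\delta(u,w(u))\le2r_i$ and $j(w(u))\le j(u)$.
\end{enumerate}
Since the relevant balls are disjoint, we have
\begin{equation}\label{eq:mass}
\sum_{x\in N}m(x)\le2k,\qquad\sum_{w\in N_i}m_i(w)\le2k,\qquad|N_i|\le8k.
\end{equation}

Next we generate a sequence of hubs, in phases $t=0,1,2,\dots$. In phase $t$, for every class $\Gamma$ of rank $j\le t$, we append $C2^j$ independent samples from $\lambda_\Gamma$. Hubs are counted with repetition. Phases $0,\dots,t$ together contain fewer than $4C\Lambda2^t$ hubs.

For $w\in N_i$, let $z(w)$ be the first hub that $i$-serves $w$. We call $w$ \emph{late} if $z(w)$ comes after phase $j(w)$. We stop once phase $\lceil\log(8k)\rceil$ is complete and every $z(w)$ is defined. We then add the following shortcuts.
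\begin{enumerate}
\item[(S1)] Join each $x\in N$ to all hubs of phases $0,\dots,j(x)$.
\item[(S2)] Join each $w\in N_1\cup\dots\cup N_I$ to $z(w)$. If $w$ is late, also join it to all hubs that precede $z(w)$.
\item[(S3)] Join each point of $Q$ to the other points of $Q$ and to the first $q$ hubs. If (S1) or (S2) joins a center to more than $q$ hubs, join that center to all of~$Q$.
\end{enumerate}

\subsubsection{Analysis}
We bound the diameter first and the number of shortcuts second.

\begin{lemma}\label{lem:diam}
The augmented graph has diameter at most $7+\eps$.
\end{lemma}
\begin{proof}
Let $u$ have positive type, and call $z(w(u))$ the \emph{hub of $u$}. By (S2) and~\eqref{eq:radii}, $u$ is within $3+\eps$ of its hub.

Moreover, some center $c(u)$ with $\delta(u,c(u))\le2$ is joined to the hub of $u$ and to all earlier hubs. If $w(u)$ is late, we take $c(u)=w(u)$. Otherwise the hub of $u$ lies in a phase $t\le j(w(u))\le j(u)\le j(x(u))$, and we take $c(u)=x(u)$.

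Now consider two vertices $u$ and $v$.

\noindent{\bf Case 1:} Both have positive type. Suppose that the hub of $u$ does not come after the hub of $v$. Then it is within $3+\eps$ of $u$ and, through $c(v)$, within $4$ of $v$.

\noindent{\bf Case 2:} Both have type $0$. Any two points of $Q$ are joined, so the distance is at most $6$.

\noindent{\bf Case 3:} $u$ has positive type and $v$ has type $0$. Take $p\in Q$ with $\delta(v,p)\le2$. If the hub of $u$ is among the first $q$ hubs, then it is joined to $p$, and the distance is at most $(3+\eps)+2+2$. Otherwise $c(u)$ is joined to more than $q$ hubs, and hence to $p$. The distance is then at most $6$.
\qed
\end{proof}

\begin{lemma}\label{lem:count}
The expected number of shortcuts is $O(IC\Lambda k+q^2)$, and the expected running time is polynomial.
\end{lemma}
\begin{proof}
Rule (S1) adds at most $4C\Lambda2^{j(x)}\le32C\Lambda\,m(x)$ shortcuts at each $x\in N$. By~\eqref{eq:mass}, the total is $O(C\Lambda k)$.

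For (S2), let $w\in N_i$, $j=j(w)$ and $\rho=\rho_i(w)$. Every phase from $j$ on contains $C2^j$ samples from the distribution of the class of $w$. By Lemma~\ref{lem:game}~b) and~\eqref{eq:ratio}, the probability that none of them $i$-serves $w$ is at most
\[
\exp(-2^j/\mu_i)\le\exp(-2-2\log\rho)\le\frac1{4\rho}.
\]
So $z(w)$ lies in phase $j+l$ with probability at most $(4\rho)^{-l}$. The expected number of shortcuts that (S2) adds at $w$ is therefore at most
\[
1+\sum_{l\ge1}(4\rho)^{-l}\cdot4C\Lambda2^{j+l}\le1+\frac{4C\Lambda2^j}{\rho}\le1+32C\Lambda\,m_i(w).
\]
By~\eqref{eq:mass}, the sum over all $i$ and $w$ is $O(IC\Lambda k)$.

The first part of (S3) adds at most $2q^2$ shortcuts. Its second part adds no more than the numbers just counted for (S1) and (S2).

Finally, phase $\lceil\log(8k)\rceil+l$ is reached with probability at most $n4^{-l}$ and has $O(C\Lambda k2^l)$ hubs. So the expected number of hubs is polynomial.
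\qed
\end{proof}

We repeat the random part until the number of shortcuts is at most twice the bound on its expectation. For fixed $\eps$, we have $\Lambda=O((\log^*n)^I)$ and $q^2=O(\log^5n)$. Since $\Dopt\ge2$, the two lemmas yield our main result.

\begin{theorem}\label{thm:tight}
Fix $0<\eps<1$ and let $I=1+\lceil\log(1/\eps)\rceil$. Given a metric graph $G$ on $n$ vertices and an integer $k$, we can compute in expected polynomial time a set $F$ of $O(k(\log^*n)^I+\log^5n)$ shortcuts such that $G+F$ has diameter at most $(\frac72+\eps)\Dopt$.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that the budget of Theorem~\ref{thm:tight}, and even a larger one, does not allow a ratio below $7/2$. Let $\varphi$ be a 3-CNF formula with $\nu\ge2$ clauses. By the sparsification lemma~\cite{ipz}, ETH implies that for some $c>0$ satisfiability of $\varphi$ cannot be decided in time $O(2^{c\nu})$. We call a quantity \emph{elementary} in some parameters if it is bounded by a tower of exponentials of fixed height, applied to their sum.

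We use the following form of the PCP theorem with parallel repetition~\cite{almss,raz,feige}. Given $\varphi$ and $0<\gamma\le1/2$, one can construct in time $\nu^{O(\log(1/\gamma))}$ a \emph{label cover instance}. It consists of a biregular bipartite graph with sides $A$ and $R$, a set $\Sigma$ of labels, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. The degrees and $|\Sigma|$ are polynomial in $1/\gamma$. A labeling $\sigma:A\cup R\to\Sigma$ \emph{satisfies} an edge $e=av$, with $a\in A$, if $\pi_e(\sigma(a))=\sigma(v)$. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a fraction $\gamma$ of them.

\begin{lemma}\label{lem:cover}
For every integer $d\ge2$ there is an integer $\Delta$, elementary in $d$, such that in time $\nu^{\Delta}$ we can construct a bipartite graph with non-empty sides $Y$ and $Z$ and the following properties. All degrees are at most $\Delta$, no vertex of $Z$ is isolated, $d$ divides $|Y|$, and
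\begin{enumerate}
\item[\textbf{a)}] if $\varphi$ is satisfiable, some $|Y|/d$ vertices of $Y$ dominate $Z$;
\item[\textbf{b)}] otherwise, every set of at most $(1-1/d)|Y|$ vertices of $Y$ leaves at least $|Y|/\Delta$ vertices of $Z$ undominated.
\end{enumerate}
These properties also hold for any disjoint union of copies of the graph.
\end{lemma}
\begin{proof}
Take a label cover instance with $\gamma=1/(8d^6)$. A \emph{wedge} is an ordered pair $(e,e')=(av,a'v)$ of edges, possibly equal, with the same end $v\in R$. For a set $\cF$ of functions from $\Sigma$ to $[d]=\{1,\dots,d\}$, let
\[
L(\cF)=\{s\in\Sigma: h(s)\ne1\text{ for all }h\in\cF\}.
\]
Let $Y=A\times[d]^\Sigma$. Let $Z$ consist of the tuples $(e,e',\cF,\cF')$ in which $(e,e')=(av,a'v)$ is a wedge, $\cF$ and $\cF'$ are non-empty, and
\[
\pi_e(L(\cF))\cap\pi_{e'}(L(\cF'))=\emptyset.
\]
The neighbors of this tuple are the vertices of $(\{a\}\times\cF)\cup(\{a'\}\times\cF')$. Taking $\cF=[d]^\Sigma$ shows that $Z\neq\emptyset$, and all degrees are elementary in $d$.

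Suppose that $\sigma$ satisfies all edges, and choose the $|Y|/d$ vertices $(a,h)$ with $h(\sigma(a))=1$. An undominated tuple would have $\sigma(a)\in L(\cF)$ and $\sigma(a')\in L(\cF')$. Both labels project to $\sigma(v)$, a contradiction. This proves a).

For b), let $\cF_a$ be the set of functions $h$ for which $(a,h)$ is not chosen. Call $a$ \emph{good} if $\cF_a$ has density at least $1/(2d)$ in $[d]^\Sigma$. The average density is at least $1/d$, so at least a fraction $1/(2d)$ of $A$ is good. By biregularity and the Cauchy--Schwarz inequality, both $a$ and $a'$ are good in at least a fraction $1/(4d^2)$ of the wedges. The density of $\cF_a$ is at most $(1-1/d)^{|L(\cF_a)|}$, so $|L(\cF_a)|\le d\ln(2d)\le d^2$ for good $a$.

Let $\xi$ be the fraction of wedges in which $a$ and $a'$ are good and $\pi_e(L(\cF_a))$ meets $\pi_{e'}(L(\cF_{a'}))$. Label each $a\in A$ by a random member of $L(\cF_a)$. Label each $v\in R$ by choosing a random edge $e'=a'v$ and projecting an independent random member of $L(\cF_{a'})$. (If a list is empty, use any label.) The expected fraction of satisfied edges is at least $\xi/d^4$. Hence $\xi\le d^4\gamma=1/(8d^2)$.

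So at least a fraction $1/(8d^2)$ of the wedges yield a vertex $(e,e',\cF_a,\cF_{a'})$ of $Z$, and these vertices are undominated. There are at least $|A|=|Y|/d^{|\Sigma|}$ wedges, which proves b). The last statement holds because disjoint copies of a label cover instance form an instance with the same guarantees.
\qed
\end{proof}

We stack two such graphs, as in~\cite{cghkkkn}. A \emph{gadget} is a graph with layers $L_0,\dots,L_3$, in which all edges join consecutive layers and each vertex outside $L_3$ has a neighbor in the next layer. Its \emph{size} is $|L_3|$, and the vertices of $L_0$ are its \emph{clients}. The \emph{cone} of a client consists of the client, its neighbors in $L_1$, and their neighbors in $L_2$.

\begin{lemma}\label{lem:gadget}
For every integer $a\ge1$ there are an integer $b$, elementary in $a$, and a positive integer $\kappa_0\le\nu^b$ as follows. For every multiple $\kappa$ of $\kappa_0$, we can construct in time $\nu^b\kappa^{O(1)}$ a gadget of size $\kappa$ with at most $b\kappa$ vertices such that
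\begin{enumerate}
\item[\textbf{a)}] if $\varphi$ is satisfiable, there is a set $K$ with $L_3\subseteq K\subseteq L_1\cup L_2\cup L_3$ and $|K|\le3\kappa$ that contains a neighbor of every vertex outside $L_3$;
\item[\textbf{b)}] otherwise, for every multiset $M$ of at most $a\kappa$ vertices, there is a client whose cone avoids $M$ and that is within three edges of at most $b$ members of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cover} with $d_2=2a$, obtaining $\Delta_2$, and again with $d_1=2a\Delta_2^2$, obtaining $\Delta_1$. Take disjoint copies of both graphs so that the side $Z$ of the first has as many vertices as the side $Y$ of the second, and identify these two sides to form $L_1$. The remaining side of the first graph is $L_2$, and that of the second is $L_0$. Split $L_2$ into groups of $2a$ vertices, and give each group one common neighbor in $L_3$. This gadget has some size $\kappa_0$, and further copies give all multiples of it. Note that $|L_2|=2a\kappa$ and $|L_1|\le\Delta_2|L_2|$, and that the maximum degree $\Delta$ is elementary in $a$. Every vertex is within three edges of $L_3$, so there are at most $(\Delta+1)^3\kappa$ vertices.

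For a), let $K$ consist of $L_3$ and the two dominating sets. These have $|L_2|/d_2=\kappa$ and $|L_1|/d_1\le\kappa$ vertices.

For b), move each member of $M$ outside $L_3$ upwards along edges until it lies in $L_2$. This gives a set $M'\subseteq L_2$ with $|M'|\le|L_2|/2$, and a cone that avoids $M'$ also avoids $M$. By Lemma~\ref{lem:cover}~b), at least $|L_2|/\Delta_2\ge|L_1|/d_1$ vertices of $L_1$ have no neighbor in $M'$. Apply Lemma~\ref{lem:cover}~b) again, to the set of the other vertices of $L_1$. It shows that at least $|L_1|/\Delta_1\ge\kappa/(\Delta_1\Delta_2)$ clients have cones that avoid $M'$. Each member of $M$ is within three edges of at most $(\Delta+1)^3$ clients. So one of these clients is within three edges of at most $a\Delta_1\Delta_2(\Delta+1)^3$ members of $M$.
\qed
\end{proof}

We call $a$ the \emph{strength} of the gadget. The second ingredient, which follows~\cite{klm}, is a set system in which few sets can make a cover.

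\begin{lemma}\label{lem:sets}
For all integers $g,\ell\ge2$ there is an integer $\Theta$, elementary in $g$ and $\ell$, such that in time $2^{O(\nu/g)}\nu^{O(\Theta)}$ we can construct an indexed family $\cS$ of at most $g\,8^{\lceil\nu/g\rceil}$ subsets of a set $U$, where $\nu\le|U|\le\nu^\Theta$ and $|U|\ge\ell\Theta$, such that
\begin{enumerate}
\item[\textbf{a)}] if $\varphi$ is satisfiable, some $g$ sets of $\cS$ cover $U$;
\item[\textbf{b)}] otherwise, any $\ell$ or fewer sets of $\cS$ leave at least $|U|/\Theta$ elements uncovered.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the clauses into $g$ groups of at most $\lceil\nu/g\rceil$ clauses. The sets are indexed by the pairs $(i,\sigma)$, where $\sigma$ is an assignment to the variables of group $i$ that satisfies this group.

Fix an explicit binary code with message length $3\nu$, block length $J=\nu^{O(1)}$ and relative distance at least $1/4$. For $i'\ne i$, let $\sigma[i']$ be the encoding of the values that $\sigma$ gives to the variables shared by groups $i$ and $i'$, padded with zeros. Let $s$ be the least integer with $(4/3)^s\ge2\ell^2$. A \emph{test} is a sequence $T\in[J]^s$ of positions. Let $\Omega$ be the set of maps from the unordered pairs of groups to $\{0,1\}^s$. We say that $(i,\sigma)$ \emph{agrees} with $\omega\in\Omega$ on $T$ if, for all $i'\ne i$, the bits of $\sigma[i']$ at the positions $T$ are $\omega(\{i,i'\})$.

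The elements of $U$ are the pairs $(T,\psi)$, where $T$ is a test and $\psi:\Omega\to[g]$. The set $(i,\sigma)$ contains $(T,\psi)$ if it agrees on $T$ with some $\omega$ for which $\psi(\omega)=i$. Let $\Theta=2g^{|\Omega|}$. Then $|U|/\Theta=J^s/2\ge\ell$. (If necessary, we increase $s$ by a constant to get $|U|\le\nu^\Theta$.)

A satisfying assignment of $\varphi$ gives $g$ sets that, on every test, agree with a common $\omega$. These sets cover $U$, which proves a).

For b), say that two chosen sets from different groups \emph{conflict} if their assignments differ on a shared variable. A random test fails to distinguish the two corresponding codewords with probability at most $(3/4)^s$. So at least half of the tests detect all conflicts. Let $T$ be such a test. For each $\omega$ there is a group $\psi(\omega)$ none of whose chosen sets agrees with $\omega$ on $T$. Indeed, otherwise we would have one assignment per group and no conflict, and $\varphi$ would be satisfiable. The element $(T,\psi)$ is uncovered. This gives at least $J^s/2=|U|/\Theta$ uncovered elements.
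\qed
\end{proof}

\subsection{The Reduction}

Let $g\ge2$ and $\alpha\ge1$ be integers, and let $0<\eta<1$ be rational. We construct an instance in which $k$ shortcuts give diameter at most $2+2\eta$ if $\varphi$ is satisfiable, while $\alpha k$ shortcuts cannot give diameter below $7$ if it is not.

Let $a_0=18\alpha(g+2)$, and let $b$ be the number that Lemma~\ref{lem:gadget} gives for strength $a_0$. Take $\cS$, $U$ and $\Theta$ from Lemma~\ref{lem:sets} with $\ell=2b$. We may assume that $\cS\neq\emptyset$, as otherwise $\varphi$ is unsatisfiable. We use
\begin{itemize}
\item one gadget $H_0$ of strength $a_0$ and size $\kappa$, and
\item for every $u\in U$, a gadget $H_u$ of strength $2\Theta a_0$ and size $\kappa/|U|$.
\end{itemize}
Here $\kappa$ is the product of $|\cS|$, $|U|$ and the values of $\kappa_0$ for the two strengths. The budget is $k=9(g+2)\kappa$.

A \emph{site} is an element of $(\cS\cup\{*\})\times[3]$, where $*$ is a new symbol. The sites \emph{available} to $H_0$ and to $H_u$ are
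\[
P_0=\cS\times[3]\qquad\text{and}\qquad P_u=(\{S\in\cS:u\in S\}\cup\{*\})\times[3].
\]
The graph $G$ has one vertex for every client. For every other vertex $v$ of a gadget and every site $h$ available to that gadget, it has a \emph{copy} $(v,h)$. The distance between two distinct vertices is defined as follows.
\begin{itemize}
\item Two copies are at distance $\eta$ if they have the same site, and $1$ otherwise.
\item A client and a copy are at distance $1$ if the site of the copy is available to the gadget of the client, and $2$ otherwise.
\item Two clients are at distance $2$.
\end{itemize}
This is a metric: two vertices at distance $\eta$ are equidistant from any third vertex, and all other distances are $1$ or $2$.

A client is adjacent in $G$ to all copies of its neighbors in the gadget. Two copies $(v,h)$ and $(v',h')$ with $h\ne h'$ are adjacent if $vv'$ is an edge of a gadget. They are also adjacent if $v$ and $v'$ both lie in layers $L_3$, of the same gadget or of different ones. The graph $G$ is connected, and all its edges have length $1$.

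\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\Dopt\le2+2\eta$.
\end{lemma}
\begin{proof}
Let $\cS'$ be a cover of $U$ by $g$ sets, and for each $u\in U$ pick $S_u\in\cS'$ containing $u$. Let $H_0$ \emph{use} the sites $\cS'\times[3]$, and let $H_u$ use the sites $\{S_u,*\}\times[3]$. In each gadget, select the copies $(v,h)$ in which $h$ is a site that the gadget uses and $v$ lies in the set $K$ of Lemma~\ref{lem:gadget}~a). At most $3\kappa\cdot3g+3\kappa\cdot6=k$ copies are selected. For each site, join the selected copies at that site by a star. These shortcuts have length $\eta$.

Every vertex has a selected neighbor at each site used by its gadget, except possibly at its own site. Any two gadgets, equal or not, use at least three common sites. So any two vertices have selected neighbors at a common site, and their distance is at most $1+2\eta+1$.
\qed
\end{proof}

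\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable and $|F|\le\alpha k$, then $G+F$ has diameter at least~$7$.
\end{lemma}
\begin{proof}
The shortcuts have at most $2\alpha k=a_0\kappa$ ends, counted with multiplicity. When applying Lemma~\ref{lem:gadget}~b), we regard an end at a copy $(v,h)$ as an occurrence of $v$. In $H_0$, the lemma gives a client $x$ whose cone contains no end, and such that the set $F_x$ of shortcuts with an end in $B(x,3)$ has at most $b$ members.

The sites of the ends of $F_x$ involve at most $2b$ sets of $\cS$. These sets leave at least $|U|/\Theta\ge2b$ elements uncovered. At most $b$ gadgets $H_u$ contain an end of $F_x$. Discarding the corresponding elements, we keep at least $|U|/(2\Theta)$ uncovered elements. For one of them, say $u$, the gadget $H_u$ contains at most $2\Theta a_0\kappa/|U|$ ends of $F$. By Lemma~\ref{lem:gadget}~b), it has a client $x'$ whose cone contains no end. By the choice of $u$,
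\begin{equation}\label{eq:apart}
\text{no end of $F_x$ lies in $H_u$ or has its site in $P_0\cap P_u$.}
\end{equation}

Consider a simple path from $x$ to $x'$ in $G+F$. If it uses no shortcut, it has to pass through the layers $L_3$ of both gadgets, and its length is at least $3+1+3$. Otherwise, let $pp'$ be its first shortcut, and let $p''$ be the vertex at which its last shortcut ends.

Since the cone of $x$ contains no end, $\delta(x,p)\ge2$. If $\delta(x,p)=2$, then $p$ is a client of $H_0$. If $\delta(x,p)=3$, then $p$ is a copy in $H_0$. The same statements hold for $x'$, $p''$ and $H_u$. A client is at distance at least $1$ from every other vertex. Therefore
\begin{equation}\label{eq:three}
|wp''|+\delta(p'',x')\ge3\qquad\text{for every vertex }w\ne p'',
\end{equation}
and likewise $\delta(x,p)+|pp''|\ge3$. So the path has length at least $7$ if $\delta(x,p)\ge4$ or $\delta(p'',x')\ge4$. Assume that both distances are at most $3$. Then $pp'\in F_x$ and $p''$ lies in $H_u$. Two cases remain.

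\noindent{\bf Case 1:} $p$ is a client and $|pp'|=2$. The path has length at least $4$ when it reaches $p'$. By~\eqref{eq:apart}, $p'\ne p''$. By~\eqref{eq:three}, the rest of the path has length at least $3$.

\noindent{\bf Case 2:} $p$ is a copy, or $p$ is a client and $|pp'|=1$. Let $w=p$ in the first situation and $w=p'$ in the second. The path has length at least $3$ when it reaches $w$, and $w$ is a copy with its site in $P_0$. By~\eqref{eq:apart}, this site is not in $P_u$. If $p''$ is a client, then $|wp''|=2$ and $\delta(p'',x')=2$. If $p''$ is a copy, then $|wp''|=1$ and $\delta(p'',x')=3$. Either way, the rest of the path has length at least $4$.
\qed
\end{proof}

It remains to set the parameters. Given a rational $0<\eps<1$, let $\eta=\eps/4$, so that $(\frac72-\eps)(2+2\eta)<7$. The number $\Theta$ and the values of $b$ for both strengths are elementary in $\alpha$ and $g$. Hence there is an absolute constant $\tau$ with the following property: for every fixed $g$ and all large $\nu$, the choice $\alpha=\lceil\log^{(\tau-1)}\nu\rceil$ makes these numbers at most $\log\nu$. The graph $G$ then has
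\[
n=O(\kappa|\cS|\log\nu)=|\cS|^2\,\nu^{O(\log\nu)}\le2^{7\nu/g}
\]
vertices and is constructed in time $2^{O(\nu/g)}$. Since $\kappa\ge\nu|\cS|$, we have $k\ge n^{1/3}$. For $g\ge7$, we also have $\log^{(\tau)}n\le\alpha$.

Suppose that a polynomial-time algorithm always finds at most $k\log^{(\tau)}n$ shortcuts that give diameter at most $(\frac72-\eps)\Dopt$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the diameter that it achieves on $G$ is below $7$ if and only if $\varphi$ is satisfiable. This decides satisfiability in time $2^{O(\nu/g)}$, with a constant in the exponent that does not depend on $g$. As $g$ is arbitrary, ETH fails. We have proved:

\begin{theorem}\label{thm:lower}
There is a constant $\tau$ such that, under ETH, the following holds for every $\eps>0$. No polynomial-time algorithm, given a metric graph on $n$ vertices and an integer $k$, finds for all large $n$ at most $k\log^{(\tau)}n$ shortcuts that give diameter at most $(\frac72-\eps)\Dopt$. This is true even if the graph is connected, all its edges have length $1$, and $k\ge n^{1/3}$.
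\end{theorem}

The reduction is deterministic, so the randomized version of ETH excludes randomized algorithms as well. For $k\ge n^{1/3}$, the budget of Theorem~\ref{thm:tight} is $o(k\log^{(\tau)}n)$. The constant $7/2$ in that theorem is therefore best possible.

For smaller budgets, gaps remain. The best ratio lies between $7/2$ and $11/3$ with $O(k)$ shortcuts, and between $7/2$ and $4$ with exactly $k$ shortcuts. We do not know whether $7/2+\eps$ can be reached in either case.

\end{document}
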